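\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Symplectic forms on torus manifolds]{Deformation and isotopy of symplectic forms on torus manifolds which have holomorphic characteristic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torus manifold, Toric manifold, Tamed almost complex structure, Symplectic isotopy, Symplectic cohomological rigidity}
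\subjclass[2020]{Primary 53D35; Secondary 57S12, 32Q60}

\begin{abstract}
A symplectic form on a torus manifold is called adapted if it tames an almost complex structure for which the characteristic submanifolds are holomorphic. Neither structure has to be invariant. We study adapted forms in every dimension when the orbit space is a homotopy cell. If one exists, then the characteristic vectors define a projective fan, and the classes of the forms taming the almost complex structure are exactly the ample classes. Cohomologous adapted forms which are joined by an adapted deformation are isotopic. In particular, every adapted deformation of a toric symplectic form is toric. Without any assumption on deformations, an adapted form is toric outside a set of arbitrarily small volume.

These results give a way to construct symplectomorphisms between different toric manifolds from non-integrable Cauchy--Riemann operators. We apply it to the symplectic cohomological rigidity problem for projective bundles.
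\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

A \emph{toric manifold} is a complete non-singular toric variety. A \emph{torus manifold} is a closed connected orientable smooth $2n$-manifold on which $T=(S^1)^n$ acts effectively with a fixed point. If the action is locally standard, then the orbit space is a manifold with corners, and it is called a \emph{homotopy cell} when all its faces, including itself, are contractible. The preimages of the facets are the \emph{characteristic submanifolds}. Projective toric manifolds and the quasitoric manifolds of Davis and Januszkiewicz \cite{DJ} belong to this class.

Masuda and Suh \cite{MS} asked whether such manifolds are determined by their cohomology rings. Choi and Kuroki \cite{CK} found counterexamples among torus manifolds over homotopy cells, and Fu, Gong, Ivanov and Li \cite{FGIL} recently found projective toric ones. On the other hand, the answer is affirmative for several large families, such as Bott manifolds \cite{CHJ}. For these families the following refinement remains (see \cite{PT}).

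\begin{problem}\label{problem}
Are two symplectic toric manifolds in a given family symplectomorphic if there is an isomorphism of their integral cohomology rings which matches the symplectic classes?
\end{problem}

Topological arguments often produce a \emph{deformation}, that is, a path of symplectic forms whose cohomology class may vary; see Fanoe \cite{Fa} for projective bundles over projective spaces. Moser's theorem requires an \emph{isotopy}, along which the class is constant. McDuff \cite{M1} showed that cohomologous deformation equivalent forms need not be isotopic. On many $4$-manifolds a deformation can be turned into an isotopy by inflation along holomorphic curves \cite{LM,M2}; see \cite{CPP} for the version with tamed almost complex structures and \cite{LiM} for $4$-manifolds with an anticanonical divisor. In higher dimensions, the symplectomorphisms of Pabiniak and Tolman \cite{PT} come from algebraic degenerations.

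The purpose of this paper is to prove that, in every dimension, deformation implies isotopy on a torus manifold over a homotopy cell as long as the characteristic submanifolds stay holomorphic (Theorem~\ref{thm:main}). We do this by determining the tamed cone, in the sense of Li and Zhang \cite{LZ}, of every almost complex structure for which they are holomorphic: it is either empty or the ample cone of a toric manifold. As a consequence, one non-integrable Cauchy--Riemann operator can take the place of an algebraic degeneration in Problem~\ref{problem} (Corollaries~\ref{cor:flags} and \ref{cor:spheres}).

The proof averages a toric K\"ahler form over a large region of the non-compact part of the algebraic torus. The resulting form is almost non-negative for any of the almost complex structures above, however far it is from being integrable. This is a global counterpart of the slowly varying cut-off functions used in inflation.

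We do not solve Problem~\ref{problem} for all Bott manifolds or for all projective bundles, and we do not know the number of deformation classes which occur in Theorem~\ref{thm:main}.

This paper is organized as follows. In Section~\ref{sec:2}, we construct the averaged forms and prove the basic estimate. In Section~\ref{sec:3}, we state the main theorem and construct the fan. In Section~\ref{sec:4}, we prove the main theorem and apply it to projective bundles. In Section~\ref{sec:5}, we pose two problems.

\section{Thin K\"ahler forms}\label{sec:2}

We use the following symbols:
\begin{itemize}
\item $N\cong\Z^n$ is a lattice with a fixed basis, and $N^*$ is its dual;
\item $\Sigma$ is a projective non-singular fan in $N_\R$ with primitive ray generators $v_1,\dots,v_m$;
\item $X$ is the associated toric manifold, with invariant divisors $X_1,\dots,X_m$, complex structure $J_X$, and dense torus $T_\C=N_\C/2\pi iN\supset T$;
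\item $\Amp(X)\subset H^2(X;\R)$ is the ample cone.
\end{itemize}
The cone $\Amp(X)$ is open. It consists of the classes which are positive on all invariant curves (see \cite[Chapter 6]{CLS}), and each of them contains a $T$-invariant K\"ahler form.

A $2$-form $\omega$ \emph{tames} an almost complex structure $J$ if $\omega(\xi,J\xi)>0$ for all $\xi\ne0$. Closed forms taming $J$ are symplectic and form a convex set. Hence, on a closed manifold, two cohomologous ones are isotopic, and by Moser's theorem they differ by a diffeomorphism isotopic to the identity.

\subsection{Averaging}\label{sec:2.1}

Write $w=x+i\theta$ for the coordinates on $T_\C$. An invariant K\"ahler form $\tau$ on $X$ has a moment map $\mu\colon X\to N^*_\R$, and on $T_\C$ we have
\[
\tau=\sum_k d\mu_k\wedge d\theta_k ,
\]
where $\mu=\mu(x)$ is the gradient of a function with positive definite Hessian $H=(\partial\mu_k/\partial x_l)$. We say that $\tau$ is \emph{$\eta$-thin} if all eigenvalues of $H$ are at most $\eta$ at every point of $T_\C$. The pull-back of an $\eta$-thin form by an element of $T_\C$ is again $\eta$-thin.

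\begin{lemma}\label{lem:thin}
Let $Z$ be a compact Hausdorff space, $b\colon Z\to\Amp(X)$ a continuous map, and $\eta>0$. Then there is a continuous family of $\eta$-thin invariant K\"ahler forms in the classes $b(z)$.
\end{lemma}

\begin{proof}
There is a continuous family $\tau_z$ of invariant K\"ahler forms in these classes. Indeed, one obtains it locally on $Z$ by adding small invariant closed $(1,1)$-forms to a fixed K\"ahler form, and globally by a partition of unity. The moment maps $\mu_z$, normalized at a fixed point, are uniformly bounded.

Take a smooth compactly supported function $\rho\ge0$ on $N_\R$ with integral one. For $R>0$ put
\[
\tau_{z,R}=\int_{N_\R}\rho(y)\,\exp(Ry)^*\tau_z\,dy ,
\]
where $\exp(Ry)\in T_\C$ is the image of $Ry$. This is a smooth invariant K\"ahler form on $X$ in the class $b(z)$. Its moment map on $T_\C$ is $\int\rho(y)\mu_z(x+Ry)\,dy$. Integration by parts gives
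\[
H_{kl}(x)=-\frac1R\int_{N_\R}\frac{\partial\rho}{\partial y_l}(y)\,(\mu_z)_k(x+Ry)\,dy .
\]
The right-hand side is $O(1/R)$ uniformly in $x$ and $z$.
\end{proof}

\subsection{Maps to a toric manifold}\label{sec:2.2}

In this subsection no group action on $M$ is needed. Let $M$ be a closed Riemannian manifold, and let $M_1,\dots,M_m$ be closed cooriented submanifolds of codimension two with dual classes $[M_i]\in H^2(M;\Z)$. Assume that
\begin{enumerate}
\item[(a)] $\sum_i\langle u,v_i\rangle[M_i]=0$ for every $u\in N^*$;
\item[(b)] $\bigcap_{i\in I}M_i=\emptyset$ unless $\{v_i\}_{i\in I}$ spans a cone of $\Sigma$.
\end{enumerate}
An almost complex structure $J$ on $M$ is \emph{adapted} if it preserves each $TM_i$ and induces the given orientation of its normal bundle. An \emph{adapted pair} $(\omega,J)$ consists of an adapted $J$ and a closed form $\omega$ taming it. All spaces of tensors and maps carry the $C^\infty$ topology. Put $M^\circ=M\setminus\bigcup_iM_i$.

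\begin{lemma}\label{lem:map}
For each adapted $J$ there is a smooth map $f_J\colon M\to X$, depending continuously on $J$, such that $f_J^{-1}(X_i)=M_i$ and $f_J^*[X_i]=[M_i]$, and such that the $N_\C$-valued form $W=f_J^*dw$ on $M^\circ$ satisfies
\begin{equation}\label{eq:bounded}
|W(J\xi)-iW(\xi)|\le C|\xi| .
\end{equation}
The constant $C$ is uniform over compact sets of $J$. The map $f_J$ depends only on the complex structures induced by $J$ on the normal bundles of the $M_i$.
\end{lemma}

\begin{proof}
Choose a Hermitian line bundle $L_i$ with a section $s_i$ which vanishes transversally, with the given coorientation, exactly along $M_i$. Then $ds_i$ identifies the normal bundle of $M_i$ with $L_i|_{M_i}$. Thus $J$ induces a second complex structure $j$ on $L_i|_{M_i}$ with the same orientation. There is a unique section $\lambda_i$ of $L_i^{2}|_{M_i}$ with $|\lambda_i|<1$ for which $\zeta\mapsto\zeta+\lambda_i\bar\zeta$ is linear from $j$ to the original complex structure. Extend $\lambda_i$ to $M$, keeping $|\lambda_i|<1$, by a fixed tubular neighborhood and a fixed cut-off function. The section
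\[
s_i^J=s_i+\lambda_i\bar s_i
\]
vanishes transversally exactly along $M_i$, and its differential there is $J$-linear.

Recall that $X=U/G$, where $G$ is the kernel of the homomorphism $(\C^*)^m\to T_\C$ defined by the $v_i$, and $U\subset\C^m$ consists of the points whose vanishing coordinates correspond to a cone \cite[Chapter 5]{CLS}. By (a), the principal $(\C^*)^m$-bundle of $(L_1,\dots,L_m)$ has a reduction to $G$, which we fix. By (b), the sections $s_i^J$ define a $G$-equivariant map from this reduction to $U$. Let $f_J$ be the induced map of quotients. The assertions on $X_i$ are immediate.

In a local trivialization of the reduction, the $s_i^J$ are functions $z_i$, and $W=\sum_i v_i\,dz_i/z_i$. The smooth form $dz_i\circ J-i\,dz_i$ vanishes at every point of $\{z_i=0\}$. Since $z_i$ vanishes transversally, this form is locally $O(|z_i|)$. Now \eqref{eq:bounded} follows from compactness.
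\end{proof}

The homotopy class of $f_J$ does not depend on $J$, and we write $f^*$ for the induced map on cohomology. The following is the basic estimate.

\begin{proposition}\label{prop:estimate}
Let $(\omega_z,J_z)$, $z\in Z$, be a compact family of adapted pairs. Then there is $\eta>0$ such that $\omega_z+f_{J_z}^*\tau$ tames $J_z$ for every $z$ and every $\eta$-thin invariant K\"ahler form $\tau$. In particular, every class in $[\omega_z]+f^*\Amp(X)$ contains a form taming $J_z$.
\end{proposition}

\begin{proof}
Let $\xi$ be a tangent vector at a point of $M^\circ$, and put
\[
A=W(\xi),\qquad E=W(J_z\xi)-iW(\xi).
\]
At the image point, $\tau$ is the imaginary part of the positive definite Hermitian form $h(A,B)=\sum H_{kl}\bar A_kB_l$. Hence
\[
f_{J_z}^*\tau(\xi,J_z\xi)=h(A,A)+\im h(A,E)\ge-\tfrac14h(E,E)\ge-\tfrac14\eta C^2|\xi|^2
\]
by \eqref{eq:bounded}. The inequality between the two ends holds on all of $M$, because $M^\circ$ is dense. On the other hand, $\omega_z(\xi,J_z\xi)\ge c|\xi|^2$ for some $c>0$ independent of $z$. Any $\eta$ with $\eta C^2<4c$ will do. The last assertion follows from Lemma~\ref{lem:thin}.
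\end{proof}

Note that $\eta$ does not depend on the cohomology class of $\tau$.

\section{Main theorem and Preliminary}\label{sec:3}

\subsection{Main theorem}\label{sec:3.1}

From now on, $M$ is a locally standard torus manifold of dimension $2n$ whose orbit space $Q$ is a homotopy cell. Fix coorientations of its characteristic submanifolds $M_1,\dots,M_m$. Let $v_i\in N=\Hom(S^1,T)$ be the circle which fixes $M_i$ and rotates its normal bundle with weight $+1$. We denote by $\mA$ the space of adapted pairs on $M$, and by $\mA_a$ the subspace where $[\omega]=a$. We stress that these pairs are not assumed to be $T$-invariant.

For an ample class $a$ on a toric manifold and a fixed point $p$, let $\Delta_{a,p}\subset\R^n_{\ge0}$ be the moment polytope, written in the coordinates of the invariant affine chart at $p$, so that $p$ goes to the origin. For $0<\kappa<1$ put
\[
\Omega_\kappa(a,p)=\{z\in\C^n\mid(|z_1|^2/2,\dots,|z_n|^2/2)\in\kappa\Delta_{a,p}\},
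\]
with the standard symplectic form. Its volume is $\kappa^n$ times the volume of the toric manifold.

\begin{theorem}\label{thm:main}
Assume that $\mA\ne\emptyset$. Then the following statements hold.
\begin{enumerate}
\item The cones spanned by $\{v_i\}_{i\in I}$, where $\bigcap_{i\in I}M_i\ne\emptyset$, form a projective non-singular fan. If $X$ is its toric manifold, then $[X_i]\mapsto[M_i]$ identifies $H^2(X)$ with $H^2(M)$.
\item For every $(\omega,J)\in\mA$, the set of classes of closed forms taming $J$ is $\Amp(X)$.
\item For every $a\in\Amp(X)$, the inclusion $\mA_a\subset\mA$ is a weak homotopy equivalence.
\item For every $(\omega,J)\in\mA_a$, every fixed point $p$ and every $\kappa<1$, the domain $\Omega_\kappa(a,p)$ embeds symplectically into $(M,\omega)$.
\end{enumerate}
\end{theorem}

For K\"ahler forms on projective manifolds, embeddings of the kind in (4) were constructed by Kaveh \cite{Ka} using toric degenerations.

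Statement (3) for path components, together with Moser's theorem, gives the following classification.

\begin{corollary}\label{cor:isotopy}
If $(\omega_0,J_0)$ and $(\omega_1,J_1)$ are joined by a path in $\mA$, then $\omega_0$ and $\omega_1$ are isotopic if and only if they are cohomologous.

In particular, let $M=X$ be a projective toric manifold, and let $(\omega,J)$ be joined in $\mA$ to a K\"ahler pair $(\tau,J_X)$. Then $[\omega]$ is ample and $\omega$ is isotopic to the invariant K\"ahler forms in its class. Hence $(M,\omega)$ has an effective Hamiltonian action of $T$.
\end{corollary}

\subsection{Preliminaries}\label{sec:3.2}

In this subsection, we construct the fan. For a face $F$ of $Q$, let $M_F$ be its preimage and let $I(F)=\{i\mid M_F\subset M_i\}$. Then $M_F$ is a component of the transversal intersection $\bigcap_{i\in I(F)}M_i$, and it is a torus manifold over the homotopy cell $F$ with lattice $N_F=N/\langle v_i\mid i\in I(F)\rangle$. We use the following two known results.

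\begin{theorem}[Masuda--Panov \cite{MP}]\label{thm:MP}
A locally standard torus manifold over a homotopy cell has no integral cohomology in odd degrees. Its second cohomology is generated by the classes $[M_i]$, subject exactly to the relations $\sum_i\langle u,v_i\rangle[M_i]=0$ for $u\in N^*$.
\end{theorem}

\begin{theorem}[Taubes \cite{T}]\label{thm:T}
A closed symplectic $4$-manifold $(S,\omega)$ with $b_2^+(S)\ge2$ satisfies $c_1(S)\cdot[\omega]\le0$.
\end{theorem}

Let $K_F$ be the cell complex dual to $\partial F$. It has one simplex for each proper face $F'$ of $F$, with vertices labelled by $I(F')\setminus I(F)$, and the link of this simplex is $K_{F'}$. Sending a vertex labelled $i$ to the ray through $v_i$, and extending linearly, we obtain a map
\[
g_F\colon K_F\longrightarrow\bigl((N_F)_\R\setminus\{0\}\bigr)/\R_{>0}\cong S^{\dim F-1}.
\]

\begin{lemma}\label{lem:fan}
If $\mA\ne\emptyset$, then $g_F$ is a homeomorphism for every face $F$ of positive dimension.
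\end{lemma}

\begin{proof}
Fix $(\omega,J)\in\mA$. Every $M_F$ is $J$-holomorphic and hence symplectic. We use induction on $\dim F$ and distinguish three cases.

\smallskip
CASE 1: $\dim F=1$. The sphere $M_F$ meets characteristic submanifolds $M_j$ and $M_k$ transversally at its two poles, and both intersections are positive. Evaluate the relation of Theorem~\ref{thm:MP} on $M_F$ for $u\in N_F^*$. We get $\langle u,v_j\rangle+\langle u,v_k\rangle=0$. Thus $v_j$ and $v_k$ give the two generators of $N_F\cong\Z$.

\smallskip
CASE 2: $\dim F=2$. Let $E_1,\dots,E_r$ be the spheres over the sides of the polygon $F$ in cyclic order, and $w_1,\dots,w_r\in N_F$ their characteristic vectors. By CASE 1, the vectors $w_{j-1}$ and $w_{j+1}$ lie on opposite sides of $\R w_j$. Hence $r\ge3$ and $g_F$ is a covering of some degree $d\ge1$.

The adjunction formula gives
\[
c_1(M_F)\cdot E_j=2+E_j\cdot E_j=\sum_kE_k\cdot E_j .
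\]
Since the $E_j$ generate the second homology, $c_1(M_F)=\sum_k[E_k]$. Therefore $c_1(M_F)\cdot[\omega]>0$, and $b_2^+(M_F)=1$ by Theorem~\ref{thm:T}.

Choose $u\in N_F^*$ which vanishes on no $w_j$. Consecutive vectors make an angle less than $\pi$, so the cyclic sequence $\langle u,w_j\rangle$ has $d$ maximal intervals of positive terms. For such an interval $A$, put $\alpha_A=\sum_{j\in A}\langle u,w_j\rangle[E_j]$. For $j\in A$ we have
\[
\alpha_A\cdot E_j=-\sum_{k\notin A}\langle u,w_k\rangle\,E_k\cdot E_j\ge0,
\]
with strict inequality at the ends of $A$. Hence $\alpha_A^2>0$. Classes of different intervals are orthogonal, because their supports are disjoint. Thus $d\le b_2^+(M_F)=1$.

\smallskip
CASE 3: $\dim F\ge3$. Near an interior point of the simplex of $F'$, the cone over $K_F$ is the product of an open simplicial cone and the cone over $K_{F'}$. The first factor is mapped injectively onto an open subset of the kernel of $(N_F)_\R\to(N_{F'})_\R$. By induction, the second is mapped homeomorphically onto $(N_{F'})_\R$ modulo this kernel. Hence $g_F$ is a local homeomorphism, and so a covering. The boundary of the compact contractible manifold $F$ is connected, so $K_F$ is connected. The target is simply connected, and the lemma follows.
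\end{proof}

\section{Proof of the main theorem}\label{sec:4}

\subsection{The fan and the tamed cone}\label{sec:4.1}

Lemma~\ref{lem:fan} for $F=Q$ shows that the cones in Theorem~\ref{thm:main}~(1) form a complete fan. It is non-singular by local standardness. Theorem~\ref{thm:MP} identifies $H^2(M)$ with $H^2(X)$.

For an edge $F$, the sphere $M_F$ and the corresponding invariant curve of $X$ have the same intersection numbers with the divisors indexed by $i\notin I(F)$. These divisors span $H^2$, so the two homology classes correspond. A form taming an adapted $J$ is positive on each $M_F$, and hence its class is ample. This proves (1) and one inclusion in (2). In particular, Section~\ref{sec:2.2} applies to $M$, and $f^*$ is the above identification.

Let $(\omega,J)\in\mA$ and $a\in\Amp(X)$. For small $\varepsilon>0$ the class $a-\varepsilon[\omega]$ is ample. Proposition~\ref{prop:estimate}, applied to $(\varepsilon\omega,J)$, gives a form in the class $a$ which tames $J$. This proves (2).

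\subsection{Deformations and isotopies}\label{sec:4.2}

Let $Z$ be a disc of any dimension $\ge0$, and let $z\mapsto(\omega_z,J_z)$ be a map $(Z,\partial Z)\to(\mA,\mA_a)$. To prove (3), it suffices to deform it, through maps of pairs, to a map into $\mA_a$.

Choose $\varepsilon>0$ such that $a-\varepsilon[\omega_z]$ is ample for all $z$. Take $\eta$ as in Proposition~\ref{prop:estimate} for the family $(\varepsilon\omega_z,J_z)$. By Lemma~\ref{lem:thin}, there is a continuous family of $\eta$-thin forms $\tau_z$ in the classes $a-\varepsilon[\omega_z]$. Then
\[
\omega_z'=\varepsilon\omega_z+f_{J_z}^*\tau_z
\]
tames $J_z$ and has class $a$. The pairs $((1-t)\omega_z+t\omega_z',J_z)$, $0\le t\le1$, belong to $\mA$. They belong to $\mA_a$ if $t=1$ or $z\in\partial Z$. This proves (3).

\subsection{Toric domains}\label{sec:4.3}

Let $(\omega,J)\in\mA_a$, and put $f=f_J$. At the fixed point $p$, the differential of $f$ is a complex linear isomorphism, by the construction of the sections $s_i^J$. We use the invariant affine chart of $X$ at $f(p)$ as coordinates $z$ near $p$.

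\smallskip
STEP 1: \emph{we may assume that $J=f^*J_X$ near $p$.} Near $p$, put $J_1=f^*J_X$ and $A=\frac12(1-J_1J)$. Then $AJ=J_1A$, and $A=1$ at $p$. The structures $J$ and $J_1$ preserve $TM_i$ and agree on its normal bundle. Hence $A$ preserves $TM_i$ and induces the identity on the normal bundle. Let $\psi$ be a cut-off function equal to $1$ near $p$, and conjugate $J$ by $1+\psi(A-1)$. If the support of $\psi$ is small, the new structure is adapted and is tamed by $\omega$. It equals $J_1$ near $p$ and defines the same map $f$.

\smallskip
STEP 2: \emph{there is a form $\omega_1$ in the class $a$ which tames $J$ and is invariant under the coordinate rotations near $p$.} After rescaling $z$, assume that $J$ is standard on the unit ball. There write $\omega=d\beta$ with $\beta=O(|z|)$. Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\delta,r>0$, put
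\[
\omega_1=\omega-d\bigl(\chi(|z|/r)\beta\bigr)+\delta\,i\partial\db\bigl(\chi(3|z|)\log(|z|^2+r^2)\bigr).
\]
On $|z|\ge1/3$ the last term is $O(\delta)$ uniformly in $r$. We fix $\delta$ so that $\omega_1$ tames $J$ there. On $|z|\le1/3$ the last term is positive, and on $|z|\le2r$ it is bounded below by a constant times $\delta/r^2$. The middle term is supported in $|z|\le2r$ and is bounded independently of $r$. Hence $\omega_1$ tames $J$ for small $r$. On the closed ball $B=\{|z|\le r\}$ it is the invariant K\"ahler form $\delta\,i\partial\db\log(|z|^2+r^2)$. Let $\nu_1$ be its moment map on $B$, with $\nu_1(0)=0$.

\smallskip
STEP 3: \emph{the embedding.} Put $\Delta=\Delta_{a,p}$ and fix $\kappa'\in(\kappa,1)$. Choose $0<\varepsilon<1-\kappa'$ such that $\varepsilon\max_B|\nu_1|$ is less than the distance between $\kappa\Delta$ and $\R^n_{\ge0}\setminus\kappa'\Delta$. Take $\eta$ as in Proposition~\ref{prop:estimate} for $(\varepsilon\omega_1,J)$, and an $\eta$-thin form $\tau$ in the class $(1-\varepsilon)a$, with moment map $\nu_0$ vanishing at $f(p)$.

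The set $\nu_0^{-1}(\kappa'\Delta)$ is a compact subset of the affine chart. Pulling $\tau$ back by a dilation in $T_\C$, which preserves thinness, we may assume that this set lies in the interior of $B$. The form
\[
\omega'=\varepsilon\omega_1+f^*\tau
\]
tames $J$ and has class $a$, so $(M,\omega')$ is symplectomorphic to $(M,\omega)$.

On $B$, the form $\omega'$ is an invariant K\"ahler form with moment map $\nu=\nu_0+\varepsilon\nu_1$. Its $k$-th component $\nu^k$ is $|z_k|^2$ times a positive smooth function. Hence
\[
\Psi(z)=\Bigl(\sqrt{2\nu^k(z)}\;z_k/|z_k|\Bigr)_{k=1,\dots,n}
\]
is a smooth symplectic map $(B,\omega')\to\C^n$. It is injective. Indeed, it preserves the coordinate strata and the arguments, and on each stratum $\nu$ is the gradient of a strictly convex function of the $\log|z_k|$ on a convex set.

By the choice of $\varepsilon$, the set $\nu(\partial B)$ is disjoint from $\kappa\Delta$. The connected set $\Omega_\kappa(a,p)$ thus contains $\Psi(0)$ and misses $\Psi(\partial B)$. So it lies in the interior of $\Psi(B)$, and $\Psi^{-1}$ is the required embedding. This establishes Theorem~\ref{thm:main}. \qed

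\subsection{Projective bundles}\label{sec:4.4}

We now return to Problem~\ref{problem}. Let $Y$ be a projective toric manifold and $E$ a smooth complex vector bundle of rank $k$ over $Y$. A \emph{Cauchy--Riemann operator} on $E$ is the $(0,1)$-part $\db_E$ of a complex linear connection. We do not require $\db_E^2=0$. It defines an almost complex structure on the bundle of lines $P(E)$ which is standard on the fibres and makes the projection $\pi$ holomorphic. A subbundle preserved by $\db_E$ gives a holomorphic submanifold.

A full flag of subbundles of $E$ has quotient line bundles $L_1,\dots,L_k$, each with a unique holomorphic structure up to isomorphism. A smooth splitting of the flag identifies $P(E)$ with the toric manifold $P(L_1\oplus\dots\oplus L_k)$.

\begin{corollary}\label{cor:flags}
Suppose that a Cauchy--Riemann operator on $E$ preserves two full flags, with associated toric manifolds $X$ and $X'$. If $a\in H^2(P(E);\R)$ is ample on both $X$ and $X'$, then their invariant K\"ahler forms in the class $a$ are isotopic on $P(E)$.
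\end{corollary}

\begin{proof}
Let $J$ be the almost complex structure defined by $\db_E$. It suffices to find, for each flag, a form in the class $a$ which tames $J$ and is isotopic to the corresponding K\"ahler form.

In a splitting of the first flag, $\db_E$ is triangular. Let $J_0$ be defined by its diagonal part. The segment from this diagonal part to the integrable operator on $\bigoplus L_i$ gives a path of adapted structures from $J_0$ to $J_X$. By Thurston's argument, they are all tamed by $\tau_X+K\pi^*\tau_Y$ for large $K$, where $\tau_X$ and $\tau_Y$ are K\"ahler forms. By Theorem~\ref{thm:main}~(2) and Corollary~\ref{cor:isotopy}, there is a form $\omega$ in the class $a$ which tames $J_0$ and is isotopic to the K\"ahler form of $X$ in this class.

Conjugation by a constant diagonal automorphism $g$ of $\bigoplus L_i$ makes the off-diagonal part of $\db_E$ as small as we like. Since taming is an open condition, $\omega$ tames $g^*J$ for a suitable $g$. Then $(g^{-1})^*\omega$ tames $J$. It is isotopic to $\omega$, because $g$ is isotopic to the identity. The second flag is treated in the same way.
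\end{proof}

For $\alpha\in H^2(Y;\Z)$, let $L_\alpha$ be the corresponding line bundle, and let $P_\alpha=P(\C\oplus L_\alpha)$ be the associated $2$-sphere bundle. Let $y\in H^2(P_\alpha)$ be the first Chern class of its vertical tangent bundle. If $uv=0$, then $P_{u+v}$ and $P_{u-v}$ have isomorphic cohomology rings, but by \cite{FGIL} they need not be homotopy equivalent. The following is a sufficient condition for them to be symplectomorphic.

\begin{corollary}\label{cor:spheres}
Suppose that $L_u$ has a holomorphic section $s$ and $L_{-v}$ has a smooth section $t$ such that $s$ and $t$ have no common zero. Let $b\in H^2(Y;\R)$ and $\lambda>0$ be such that $b+\lambda y$ is ample on both $P_{u+v}$ and $P_{u-v}$. Then the two symplectic toric manifolds with this class are symplectomorphic.
\end{corollary}

\begin{proof}
Since $t$ does not vanish near $s^{-1}(0)$, there is a Cauchy--Riemann operator $\db'$ on $L_{-v}$ with $\db't=0$ near $s^{-1}(0)$. Then $\beta=-(\db't)/s$ is a smooth $(0,1)$-form with values in $\Hom(L_u,L_{-v})$. On $E=L_{-v}\oplus L_u$ put
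\[
\db_E(e_1,e_2)=(\db'e_1+\beta e_2,\ \db e_2).
\]
This operator preserves $L_{-v}$, with quotient $L_u$. It also annihilates the nowhere zero section $(t,s)$, which spans a trivial subbundle with quotient $L_{u-v}$. The two associated toric manifolds are $P_{u+v}$ and $P_{u-v}$, and their identification preserves $b$ and $y$. Now apply Corollary~\ref{cor:flags}.
\end{proof}

\begin{example}
Let $Y=\C P^1\times\C P^1$, $u=(2,4)$ and $v=(1,-2)$. The bundle $L_{-v}$ has degree zero on a smooth connected curve of class $u$, so it is smoothly trivial there. Hence $P_{(3,2)}$ and $P_{(1,6)}$ are symplectomorphic in every class which is ample on both. These threefolds are not isomorphic, and both are infinitesimally rigid, since $H^1(Y;L_{\pm\alpha})=0$ for $\alpha=(3,2),(1,6)$. Thus neither degenerates to the other in a smooth holomorphic family.
\end{example}

\section{Further Study}\label{sec:5}

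By Theorem~\ref{thm:main}~(3), the set of path components of $\mA_a$ does not depend on $a$. By (4), the forms in every component contain the same toric domains. We do not know whether there is essentially only one component.

\begin{problem}
Let $n\ge3$. Is every adapted symplectic form on a projective toric manifold symplectomorphic to an invariant K\"ahler form?
\end{problem}

Corollary~\ref{cor:flags} may be applied repeatedly, provided that the class stays ample. This suggests the following approach to Problem~\ref{problem} for projective bundles.

\begin{problem}
When can two smooth splittings of a complex vector bundle over a projective toric manifold into line bundles be joined by a chain of full flags, such that consecutive flags are preserved by a common Cauchy--Riemann operator and a given class is ample at every step?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CPP} P. Chakravarthy, J. Payette and M. Pinsonnault, \emph{$J$-tamed inflation via tame to compatible deformations}, arXiv:2403.19110.

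\bibitem{CHJ} S. Choi, T. Hwang and H. Jang, \emph{Strong cohomological rigidity of Bott manifolds}, arXiv:2202.10920.

\bibitem{CK} S. Choi and S. Kuroki, \emph{Topological classification of torus manifolds which have codimension one extended actions}, arXiv:0906.1335.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{DJ} M. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{Fa} A. Fanoe, \emph{Toric structures on symplectic bundles of projective spaces}, arXiv:1202.3422.

\bibitem{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{Ka} K. Kaveh, \emph{Toric degenerations and symplectic geometry of smooth projective varieties}, J. London Math. Soc. 99 (2019), 377--402.

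\bibitem{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic $4$-manifolds}, Math. Res. Lett. 3 (1996), 769--778.

\bibitem{LiM} T.-J. Li and C. Y. Mak, \emph{Symplectic log Calabi--Yau surface: deformation classes}, Adv. Theor. Math. Phys. 20 (2016), 351--379.

\bibitem{LZ} T.-J. Li and W. Zhang, \emph{Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds}, arXiv:0708.2520.

\bibitem{MP} M. Masuda and T. Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. 43 (2006), 711--746.

\bibitem{MS} M. Masuda and D. Y. Suh, \emph{Classification problems of toric manifolds via topology}, Toric Topology, Contemp. Math. 460 (2008), 273--286.

\bibitem{M1} D. McDuff, \emph{Examples of symplectic structures}, Invent. Math. 89 (1987), 13--36.

\bibitem{M2} D. McDuff, \emph{From symplectic deformation to isotopy}, Topics in Symplectic $4$-Manifolds, Int. Press, 1998, 85--99.

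\bibitem{PT} M. Pabiniak and S. Tolman, \emph{Symplectic cohomological rigidity via toric degenerations}, arXiv:2002.12434.

\bibitem{T} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

\end{thebibliography}
\end{document}
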